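\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

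\title[Long linear combinations of Hecke eigenforms]{Mass and zeros of long linear combinations of Hecke eigenforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For almost every set of $J=o(k)$ Hecke eigenforms of weight $k$, we prove that the mass and the zeros of every nonzero form in their span become equidistributed. This range of $J$ is best possible. For $J$ proportional to $k$, we determine all quantum limits and show that at most $J+o(k)$ zeros can be displaced. The results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}

Arithmetic quantum chaos studies how Hecke symmetry controls the shape of automorphic forms. Its best known instance is the quantum unique ergodicity (QUE) conjecture of Rudnick and Sarnak \cite{RS}, settled for Hecke--Maass forms on the modular surface by Lindenstrauss \cite{Lin} and Soundararajan \cite{Sound}. Holowinsky and Soundararajan \cite{HS} showed that the mass of a holomorphic Hecke eigenform equidistributes as its weight $k$ grows. By a theorem of Rudnick \cite{Rud}, so do its zeros. A general cusp form has neither property, since its zeros can be placed at will. One would therefore like to know how many eigenforms can be added together before equidistribution is lost.

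Constantinescu \cite{Con} and Huang \cite{Huang} proved that distinct eigenforms decorrelate. Building on work of Lester, Matom\"aki, and Radziwi{\l\l} \cite{LMR}, Huang deduced that mass and zeros equidistribute for all combinations of $J\le(\log k)^{\delta}$ eigenforms, where $\delta$ is about $10^{-41}$. Wattanawanichkul \cite{Wat} obtained stronger decorrelation estimates, again with a logarithmic saving. In this approach the error is $J$ times the largest matrix element, and even the Grand Riemann hypothesis only allows $J\le k^{1/2-\varepsilon}$.

In this paper we answer the question for almost all sets of eigenforms, in every range of $J$. Only the set is taken to be typical. The coefficients are arbitrary and may depend on the set, unlike in the theory of random sections of Shiffman and Zelditch \cite{SZ}.

\subsection{Summable decorrelation of Hecke eigenforms}

Let $\X=\SL(2,\mathbb Z)\backslash\mathbb H$ and $\overline\X=\X\cup\{\infty\}$. Let $\dd\mu=\frac3\pi\frac{\dd x\dd y}{y^2}$, and write $\nu(\psi)=\int\psi\,\dd\nu$ for any measure $\nu$. Let $S_k$ be the space of cusp forms of level $1$ and even weight $k$, so that $d=\dim S_k\sim k/12$. For $f,g\in S_k$ put $F=y^{k/2}f$, $G=y^{k/2}g$, and $\langle F,G\rangle=\mu(F\overline G)$. Let $H_k$ be the orthonormal basis of Hecke eigenforms with positive first coefficients.

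Let $\mathcal F^\circ$ be the interior of the standard fundamental domain. By a \emph{test function} we mean the sum of a constant and an element of $\mathcal C_c^\infty(\mathcal F^\circ)$. Our arithmetic input is the following.

\begin{theorem}\label{thm:decor}
There is an absolute constant $p\ge2$ such that, for every test function $\psi$ and every $K\ge2$,
\[
 \sum_{k\ge K}\ \sum_{f,g\in H_k}\big|\langle\psi F,G\rangle-\mu(\psi)\delta_{f,g}\big|^p\ll_\psi\frac1{\log K}.
\]
The implied constant is uniform when the nonconstant part of $\psi$ ranges over a bounded subset of $\mathcal C_c^\infty(\mathcal F^\circ)$.
\end{theorem}

\subsection{Quantum limits and zeros}

A nonzero $f\in S_k$ gives two probability measures on $\overline\X$,
\[
 \mu_f=\frac{|F|^2}{\langle F,F\rangle}\,\mu,\qquad
 \zeta_f=\frac{12}{k}\sum_{z\in\overline\X}\frac{\ord_zf}{e_z}\,\delta_z,
\]
where $e_z$ is $2$ or $3$ at the elliptic points and $1$ elsewhere. Limits of measures are weak* limits on $\overline\X$. For $\cA\subset H_k$, let $V_\cA$ be the span of $\cA$.

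\begin{definition}
Let $1\le J=J(k)\le d$. For each $k$ let $\mathscr G_k$ be a collection of $J$-element subsets of $H_k$. We call $(\mathscr G_k)$ \emph{typical} if $|\mathscr G_k|\sim\binom dJ$ as $k\to\infty$.
\end{definition}

If $\nu$ is a probability measure on $\overline\X$ whose absolutely continuous part is $\rho\mu$, its Hellinger affinity with $\mu$ is $\aff(\nu)=\mu(\sqrt\rho)$. Put
\[
 \mathcal M_\alpha=\{\nu:\ \aff(\nu)^2\ge1-\alpha\}.
\]
By the Cauchy--Schwarz inequality, $\mathcal M_0=\{\mu\}$. The next two theorems are our main results.

\begin{theorem}\label{thm:QUE}
Suppose that $J/d\to\alpha\in[0,1)$. There is a typical $(\mathscr G_k)$ such that the following hold for every choice of $\cA_k\in\mathscr G_k$.
\begin{enumerate}
\item If $0\ne f_k\in V_{\cA_k}$, then every limit point of $\mu_{f_k}$ lies in $\mathcal M_\alpha$.
\item Every $\nu\in\mathcal M_\alpha$ is the limit of $\mu_{f_k}$ for some $0\neq f_k\in V_{\cA_k}$.
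\end{enumerate}
In particular, if $J=o(k)$, then $\mu_f\to\mu$ uniformly for $0\ne f\in V_{\cA_k}$.
\end{theorem}

\begin{theorem}\label{thm:zeros}
Let $\cA_k$ be as in Theorem \ref{thm:QUE}, let $0\ne f_k\in V_{\cA_k}$, and let $\zeta$ be a limit point of $\zeta_{f_k}$. Then $\zeta\ge\mu|_{\mathcal C}$ for some closed set $\mathcal C\subset\X$ with $\mu(\mathcal C)\ge1-\alpha$. Consequently
\[
 |\zeta(\Omega)-\mu(\Omega)|\le\alpha\quad\text{for every Borel set }\Omega\subset\overline\X.
\]
In particular, if $J=o(k)$, then $\zeta_f\to\mu$ uniformly for $0\ne f\in V_{\cA_k}$.
\end{theorem}

\begin{remark}
Any $J$-dimensional subspace of $S_k$ contains a nonzero form with $\ord_\infty f\ge J$. So neither the constant $\alpha$ nor the range $J=o(k)$ can be improved, for any choice of the sets. Linear algebra lets us prescribe about $J$ zeros, and Theorem \ref{thm:zeros} says that only $o(k)$ further zeros can be disturbed.
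\end{remark}

Theorem \ref{thm:QUE} becomes false if all subsets are admitted.

\begin{theorem}\label{thm:counter}
There are $c>0$ and nonzero forms $f_k\in S_k$, each a combination of at most $k^{1-c/\log\log k}$ Hecke eigenforms, such that $\mu_{f_k}\to\delta_\infty$.
\end{theorem}

For arbitrary subsets we get a polynomial range once a few weights are discarded.

\begin{corollary}\label{cor:weights}
Let $\varepsilon>0$. There is a set of weights, with $O_\varepsilon(K^\varepsilon)$ elements up to $K$, outside which the mass and the zeros of all nonzero combinations of $o(k^{\varepsilon/p})$ Hecke eigenforms equidistribute.
\end{corollary}

We do not prove the bound $\langle\psi F,G\rangle\ll k^{-1/2+\varepsilon}$ conjectured in \cite{Huang}, nor any power saving valid for every pair $f\ne g$. We also leave open whether all subsets of size $k^{1-\varepsilon}$ behave like the typical ones.

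\subsection{Ideas of the proofs}

By Watson's formula, a large matrix element forces an $L$-value to be close to its convexity bound. By Soundararajan and Thorner \cite{ST}, that $L$-function then has a zero near the line $\Re s=1$. Such zeros are counted by the log-free density estimate of Brumley, Thorner, and Zaman \cite{BTZ}, who already used this combination for the mass of Hecke--Maass forms. It gives an $\ell^{p_0}$ bound that loses one logarithm, and the small saving of \cite{Huang} absorbs this loss at a larger exponent.

Theorem \ref{thm:QUE} concerns the top eigenvalue of a random principal submatrix of $(\langle\psi F,G\rangle)$. Free probability predicts its value \cite{NS}, and Collins and Male \cite{CM} proved the prediction for unitarily invariant matrices. For deterministic matrices with small entries, see \cite{AF,HZG,Kun}. The random paving theorems of Bourgain--Tzafriri \cite{BT2} and Tropp \cite{Tropp} need entries of size $(\log d)^{-1-\varepsilon}$, far smaller than the bounds quoted above. The paving theorem of Marcus, Spielman, and Srivastava \cite{MSS} needs no such bound, but it gives neither typical subsets nor the exact constant.

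We therefore prove an estimate whose only hypothesis is an $\ell^p$ bound, with no dependence on the dimension. The indices are deleted in many small rounds. At each round, the eigenvectors above the predicted edge are spread over many coordinates. A vector vanishing on the deleted indices must cancel its component along these eigenvectors using the rest of the spectrum. This lowers the top eigenvalue by the predicted amount.

For the zeros we use subharmonic limits, as in \cite{SZ,Rud}. The limiting mass lives on the set where the limiting potential is maximal, so Theorem \ref{thm:QUE} bounds the area of that set from below.

\subsection{Plan for this paper}

We collect known results in \S\ref{sec:pre} and prove Theorem \ref{thm:decor} in \S\ref{sec:decor}. Random submatrices are treated in \S\ref{sec:random}. Theorem \ref{thm:QUE} follows in \S\ref{sec:QUE}, Theorem \ref{thm:zeros} and Corollary \ref{cor:weights} in \S\ref{sec:zeros}, and Theorem \ref{thm:counter} in \S\ref{sec:counter}.

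\medskip
\textbf{Notation.}
For a matrix $X$, we write $\|X\|$ for the operator norm, $\|X\|_{S_p}$ for the Schatten norm, and $\|X\|_p=(\sum_{i,j}|X_{ij}|^p)^{1/p}$. For a random matrix, $\|X\|_{(p)}=(\E\|X\|_p^p)^{1/p}$. The standard basis vectors are $\mathbf e_i$. All limits and $o(1)$ terms refer to $k\to\infty$ unless stated otherwise.

\section{Preliminaries}\label{sec:pre}

\subsection{Automorphic forms and \texorpdfstring{$L$}{L}-functions}

By \cite[Theorems 1.1 and 1.2]{Huang}, whose diagonal case is due to \cite{LMR}, there is an absolute $\delta>0$ such that
\begin{equation}\label{eqn:Huang}
 \max_{f,g\in H_k}\big|\langle\psi F,G\rangle-\mu(\psi)\delta_{f,g}\big|\ll_\psi(\log k)^{-\delta},
\end{equation}
with the uniformity stated in Theorem \ref{thm:decor}.

Let $\phi$ be an $L^2$-normalized Hecke--Maass cusp form of either parity with spectral parameter $t$, and let $E_t=E(\cdot,1/2+it)$ be the Eisenstein series. In both cases put $\tau=2+|t|$. Watson's formula \cite[Theorem 3]{Watson}, the Rankin--Selberg integral, and the logarithmic lower bounds for $L$-values on $\Re s=1$ \cite{HL} give
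\begin{equation}\label{eqn:Watson}
\begin{split}
 |\langle\phi F,G\rangle|^2&\ll\tau(\log k)^2k^{-1}\,|L(1/2,f\times g\times\phi)|,\\
 |\langle E_tF,G\rangle|^2&\ll\tau(\log k)^2k^{-1}\,|L(1/2+it,f\times g)|^2 .
\end{split}
\end{equation}
See also \cite[\S2.2]{Huang}.

In the next two lemmas, $\pi$ and $\pi_0$ are unitary cuspidal automorphic representations of $\GL(n)$ and $\GL(n_0)$ over $\mathbb Q$, with $n,n_0\le4$. We write $C(\cdot)$ for the analytic conductor, and $N_{\pi\times\pi_0}(\beta,T)$ for the number of zeros of $L(s,\pi\times\pi_0)$ with $\Re s>\beta$ and $|\Im s|\le T$.

\begin{lemma}[{\cite[Theorem 1.1 and Proposition 2.5]{ST}}]\label{lem:ST}
Let $\kappa=10^{-9}$ and $0\le\eta<1/2$. If $L(s,\pi\times\pi_0)$ is entire and $N_{\pi\times\pi_0}(1-\eta,6)=0$, then
\[
 |L(1/2,\pi\times\pi_0)|\ll|L(3/2,\pi\times\pi_0)|^2\,C(\pi\times\pi_0)^{1/4-\kappa\eta}.
\]
\end{lemma}

\begin{lemma}[{\cite[Theorem 1.3]{BTZ}}]\label{lem:BTZ}
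Restrict to trivial central characters. There is an absolute constant $c_0$ such that, for $Q,T\ge1$ and $0\le\eta\le1/2$,
\[
 \sum_{C(\pi)\le Q}N_{\pi\times\pi_0}(1-\eta,T)\ll(C(\pi_0)QT)^{c_0\eta}.
\]
\end{lemma}

The average Ramanujan hypothesis of \cite{BTZ} is known in degree at most $4$, so this lemma is unconditional.

\subsection{Toeplitz matrices}

Let $\Pi$ be the orthogonal projection from the square integrable functions of weight $k$ onto $y^{k/2}S_k$. Let $T_\psi$ be the matrix of $\Pi\psi\Pi$ in the basis $H_k$. The following estimate is standard.

\begin{lemma}\label{lem:Toeplitz}
For test functions $\psi,\varphi$ we have $\|T_\psi T_\varphi-T_{\psi\varphi}\|\ll1/k$. The implied constant depends only on their Lipschitz constants.
\end{lemma}

\begin{proof}
The operator $\Pi$ is given by integration over $\mathbb H$ against the Bergman kernel. At hyperbolic distance $r$ this kernel has absolute value $\frac{k-1}{4\pi}\cosh(r/2)^{-k}$. Schur's test gives
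\[
 \|[\Pi,\psi]\|\ll_\psi k\int_0^\infty r\cosh(r/2)^{-k}\sinh r\,\dd r\ll k^{-1/2}.
\]
Now use $\Pi\psi(1-\Pi)\varphi\Pi=[\Pi,\psi](1-\Pi)[\varphi,\Pi]$.
\end{proof}

\subsection{Some inequalities}

Interpolation between $p=2$ and $p=\infty$ shows that $\|X\|_p\le\|X\|_{S_p}$ for $p\ge2$. The matrix $(|X_{ij}|^2)$ has row and column sums at most $\|X\|^2$. So for $q\ge1$ and $y_j\ge0$, Jensen's inequality gives
\begin{equation}\label{eqn:Jensen}
 \sum_i\Big(\sum_j|X_{ij}|^2y_j\Big)^q\le\|X\|^{2q}\sum_jy_j^q .
\end{equation}

Let $W$ be a function of independent random variables, and let $\Delta_l$ be the largest change in $W$ caused by altering the $l$-th variable. By \cite[Theorem 2]{BBLM}, for $p\ge2$,
\begin{equation}\label{eqn:ES}
 \E|W-\E W|^p\ll_p\E\Big(\sum_l\Delta_l^2\Big)^{p/2}.
\end{equation}

Let $\xi_i$ be independent real random variables with mean zero and $|\xi_i|\le1$, and let $(\xi_i')$ be an independent copy. Let $Y_i,Y_{ij}$ be matrices and $q\ge1$. Symmetrization and the noncommutative Khintchine inequality \cite{LP} give
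\begin{equation}\label{eqn:NCK}
 \E\Big\|\sum_i\xi_iY_i\Big\|^{2q}\ll_q\Big\|\sum_iY_iY_i^*\Big\|_{S_q}^q+\Big\|\sum_iY_i^*Y_i\Big\|_{S_q}^q.
\end{equation}
The decoupling inequality (see \cite{BT1}) states that
\begin{equation}\label{eqn:decouple}
 \E\Big\|\sum_{i\ne j}\xi_i\xi_jY_{ij}\Big\|^{2q}\ll_q\E\Big\|\sum_{i\ne j}\xi_i\xi_j'Y_{ij}\Big\|^{2q}.
\end{equation}
None of these constants depends on the dimension.

\section{Proof of Theorem \ref{thm:decor}}\label{sec:decor}

We may assume that $K$ is large. Let $\mathcal I$ be the set of pairs $(f,g)\in H_k^2$ with $K\le k\le2K$, so that $|\mathcal I|\ll K^3$. We first treat one spectral component.

\begin{lemma}\label{lem:component}
There is an absolute constant $p_0\ge3$ such that, for $\Phi=\phi$ or $\Phi=E_t$,
\[
 \Big(\sum_{(f,g)\in\mathcal I}|\langle\Phi F,G\rangle|^{p_0}\Big)^{1/p_0}\ll\tau^3\log K.
\]
\end{lemma}

\begin{proof}
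Put $\pi_{f,g}=f\boxtimes g$ for $f\ne g$, and $\pi_{f,f}=\sym^2f$. Forms of level $1$ are not dihedral, and two distinct ones are not twists of each other. So $\pi_{f,g}$ is cuspidal on $\GL(4)$ or $\GL(3)$ by \cite{Ram,GJ}. It has trivial central character and conductor $O(K^2)$.

The map $(f,g)\mapsto\pi_{f,g}$ is at most two-to-one. Indeed, the exterior square of $f\boxtimes g$ has the Satake parameters of $\sym^2f\boxplus\sym^2g$. These determine the two summands \cite{JS}, and $\sym^2f$ determines $f$ up to twist \cite{Ram}.

Let $\pi_0$ be the representation generated by $\phi$ in the first case, and $|\cdot|^{it}$ in the second. Let $\eta(f,g)$ be the largest $\eta\in[0,1/4]$ with $N_{\pi_{f,g}\times\pi_0}(1-\eta,6)=0$. The conductor of $\pi_{f,g}\times\pi_0$ is $O(K^4\tau^8)$ in the first case and $O(K^2\tau^4)$ in the second. Its $L$-value at $3/2$ is bounded, by Deligne's theorem and the known bounds towards the Ramanujan conjecture for $\phi$. When $f=g$, the right side of \eqref{eqn:Watson} has the extra factor $|L(1/2,\phi)|$ or $|\zeta(1/2+it)|^2$, which is $O(\tau)$. Lemma \ref{lem:ST} therefore gives
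\begin{equation}\label{eqn:entry}
 |\langle\Phi F,G\rangle|\ll\tau^2(\log K)\,K^{-2\kappa\eta(f,g)}.
\end{equation}
This proves the lemma when $\tau>K$, since then $|\mathcal I|^{1/p_0}\ll\tau$.

Let $\tau\le K$. Apply Lemma \ref{lem:BTZ} with $T=6$ in the first case, and with trivial $\pi_0$ and $T=|t|+6$ in the second. We obtain an absolute constant $c_1\ge12$ such that
\[
 \#\{(f,g)\in\mathcal I:\ \eta(f,g)<\eta\}\ll K^{c_1\eta}
\]
for $0\le\eta\le1/4$. For larger $\eta$ the same bound is trivial. Take $p_0=c_1/\kappa$ and sort the pairs by the integer part $j$ of $\eta(f,g)\log K$. Then
\[
 \sum_{(f,g)\in\mathcal I}K^{-2\kappa p_0\eta(f,g)}\ll\sum_{j\ge0}e^{-2c_1j}e^{c_1(j+1)}\ll1,
\]
and the lemma follows from \eqref{eqn:entry}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decor}]
Expand $\psi-\mu(\psi)$ into Hecke--Maass cusp forms and Eisenstein series. The coefficients decay faster than any power of $\tau$. By Lemma \ref{lem:component}, Weyl's law, and Minkowski's inequality, the numbers $\langle\psi F,G\rangle-\mu(\psi)\delta_{f,g}$ have $\ell^{p_0}(\mathcal I)$ norm $O_\psi(\log K)$. With \eqref{eqn:Huang} this yields, for $p\ge p_0$,
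\[
 \sum_{(f,g)\in\mathcal I}\big|\langle\psi F,G\rangle-\mu(\psi)\delta_{f,g}\big|^p\ll_\psi(\log K)^{p_0-\delta(p-p_0)}.
\]
Choose $p$ so that the last exponent is $-2$, and sum over dyadic ranges.
\end{proof}

\section{Random principal submatrices}\label{sec:random}

Throughout this section we fix a test function $0\le\psi\le1$ and put
\[
 \Psi=T_\psi,\qquad m(z)=\mu\Big(\frac1{z-\psi}\Big),\qquad \lambda_a(z)=z-\frac{1-a}{m(z)}.
\]
Note that $0\le\Psi\le I$. For fixed $R\ge2$ and $|z|=R$, Lemma \ref{lem:Toeplitz} shows that $(z-\Psi)^{-1}-T_{1/(z-\psi)}$ has operator norm $O(1/k)$. Its $\ell^p$ norm is therefore $O(\sqrt d/k)$. By Theorem \ref{thm:decor},
\begin{equation}\label{eqn:hyp}
 \max_{|z|=R}\big\|(z-\Psi)^{-1}-m(z)I\big\|_p\to0.
\end{equation}
This is the only further property of $\Psi$ that we use. For a set of indices $\cA$, let $\Psi_\cA$ be the corresponding principal submatrix. Our goal is the following.

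\begin{proposition}\label{prop:edge}
Let $J/d\to\alpha\in[0,1)$, and let $\cA$ be a uniformly random $J$-element subset of $H_k$. Fix $z_0>1$ and $\varepsilon>0$. With probability $1-o(1)$,
\[
 \|\Psi_\cA\|\le\lambda_\alpha(z_0)+\varepsilon .
\]
If $\alpha>0$ and $\lambda_\alpha'(z_0)=0$, then also $\|\Psi_\cA\|\ge\lambda_\alpha(z_0)-\varepsilon$ with probability $1-o(1)$.
\end{proposition}

\subsection{Entries of the submatrix}

Fix $0<a\le1$. Keep each index independently with probability $a$. Let $P$ be the diagonal projection onto the retained indices, and let $M_a=P\Psi P$, regarded as an operator on the range of $P$.

\begin{lemma}\label{lem:entries}
There are a probability measure $\sigma_a$ on $[0,1]$, a constant $C_a\ge1$, and a sequence $\epsilon_k\to0$ such that
\[
 \big\|M_a^n-\sigma_a(t^n)P\big\|_{(p)}\le C_a^n\epsilon_k\qquad\text{for all }n\ge0.
\]
The function $m_a(\lambda)=\int(\lambda-t)^{-1}\dd\sigma_a(t)$ satisfies
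\begin{equation}\label{eqn:subord}
 m_a(\lambda_a(z))=m(z)/a\qquad\text{for large }|z|.
\end{equation}
\end{lemma}

\begin{proof}
Let $|z|=R$, where $R$ is large in terms of $a$ and $p$. Write $m=m(z)$ and $\lambda=\lambda_a(z)=az+O(1)$. Put
\[
 A=m^{-1}(z-\Psi)^{-1}-I,\qquad U=a^{-1}P-I,\qquad X=(I-AU)^{-1}A.
\]
The diagonal entries $u_l$ of $U$ are independent, have mean zero, and satisfy $|u_l|\le1/a$. We have $\|A\|\ll1/R$ and $\|X\|\ll1/R$.

The identities
\[
 \lambda-\Psi=m^{-1}\big((I+A)^{-1}-(1-a)I\big),\qquad I+U=(I-AU)+(I+A)U,
\]
together with $PU=(1-a)P(I+U)$, give
\[
 mP(\lambda-\Psi)(I+U)=P(I+A)^{-1}(I-AU).
\]
Multiply on the right by $(I-AU)^{-1}(I+A)=I+X(I+U)$. Since $I+U=P/a$, we obtain
\begin{equation}\label{eqn:resolvent}
 (\lambda-M_a)^{-1}=\frac maP+\frac m{a^2}PXP .
\end{equation}

We claim that $\|X\|_{(p)}\le2\|A\|_p$. If $u_l$ is replaced by $u_l+s$ with $|s|\le1/a$, then $X$ becomes
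\begin{equation}\label{eqn:rankone}
 X+\frac s{1-sX_{ll}}X\mathbf e_l\mathbf e_l^*X .
\end{equation}
So $X_{ij}$ changes by at most $2a^{-1}|X_{il}||X_{lj}|$. By \eqref{eqn:ES} and \eqref{eqn:Jensen},
\[
 \|X-\E X\|_{(p)}^p\ll_{a,p}\E\sum_{j}\sum_i\Big(\sum_l|X_{il}|^2|X_{lj}|^2\Big)^{p/2}\ll_pR^{-p}\|X\|_{(p)}^p.
\]
To treat the mean, take $s=-u_l$ in \eqref{eqn:rankone}. This shows that $X\mathbf e_l/(1+u_lX_{ll})$ is independent of $u_l$. Hence $\E(XU)=\E(XY)$, where $Y$ is diagonal with entries $u_l^2X_{ll}/(1+u_lX_{ll})$. Since $X=A+XUA$,
\[
 \|\E X\|_p\le\|A\|_p+\E\|XYA\|_{S_p}\le\|A\|_p+O_a(R^{-2})\|X\|_{(p)}.
\]
The claim follows for large $R$. By \eqref{eqn:hyp}, $\|X\|_{(p)}\to0$ uniformly on $|z|=R$.

The curve $\lambda_a(\{|z|=R\})$ winds once around $[0,1]$. Cauchy's formula and \eqref{eqn:resolvent} give $\|M_a^n-s_nP\|_{(p)}\le(2R)^n\epsilon_k$, where $\epsilon_k\to0$ and
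\[
 s_n=\frac1{2\pi i}\oint_{|z|=R}\lambda_a(z)^n\,\frac{m(z)}a\,\lambda_a'(z)\,\dd z.
\]
In particular $s_n=\lim a^{-1}\E(M_a^n)_{11}$. For each $k$ the numbers on the right are the moments of a probability measure on $[0,1]$. Hence so are the $s_n$, and this defines $\sigma_a$. Finally, $\lambda_a$ is univalent near $\infty$, and the $s_n$ are the Laurent coefficients of $m(z)/a$ as a function of $\lambda_a(z)$. This is \eqref{eqn:subord}.
\end{proof}

Let $b_a$ be the largest point of the support of $\sigma_a$. For real $z>1$ we have
\[
 \lambda_a'(z)=1-(1-a)r(z),\qquad r(z)=\frac{\mu((z-\psi)^{-2})}{\mu((z-\psi)^{-1})^2}.
\]
By the Cauchy--Schwarz inequality $r'\le0$, strictly unless $\psi$ is constant. Also $r(z)\to1$ as $z\to\infty$. In particular $\lambda_a$ is convex on $(1,\infty)$.

\begin{lemma}\label{lem:support}
Let $z>1$. If $\lambda_a'(z)>0$, then $b_a<\lambda_a(z)$ and \eqref{eqn:subord} holds at $z$. If $\lambda_a'(z)=0$, then $b_a=\lambda_a(z)$.
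\end{lemma}

\begin{proof}
In the first case $\lambda_a'>0$ on $[z,\infty)$, so \eqref{eqn:subord} continues $m_a$ analytically along $[\lambda_a(z),\infty)$. But $b_a$ is a singularity of $m_a$, by the Stieltjes inversion formula. This proves the first assertion.

In the second case $\psi$ is not constant. Applying the first case to the right of $z$ gives $b_a\le\lambda_a(z)$. If the inequality were strict, we could differentiate \eqref{eqn:subord} at $z$ and get $m'(z)=0$, which is false.
\end{proof}

\begin{lemma}\label{lem:deloc}
For every continuous function $\chi$, we have $\max_i|\chi(M_a)_{ii}-\sigma_a(\chi)|\to0$ in probability, where $i$ runs over the retained indices. If $b>b_a$ and $Q$ is the spectral projection of $M_a$ onto $[b,\infty)$, then there is a fixed $q\ge1$ such that $\sum_iQ_{ii}^q\to0$ in probability.
\end{lemma}

\begin{proof}
Put $\theta_i=\sup_n(2C_a)^{-n}|(M_a^n)_{ii}-\sigma_a(t^n)|$. By Lemma \ref{lem:entries}, $\E\sum_i\theta_i^p\to0$. The first assertion follows by polynomial approximation. Since $M_a\ge0$, for every $n$ we have
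\[
 Q_{ii}\le b^{-n}(M_a^n)_{ii}\le(b_a/b)^n+(2C_a/b)^n\theta_i .
\]
If $0<\theta_i<1$, take $n$ to be the integer part of a small constant multiple of $\log(1/\theta_i)$. This gives $Q_{ii}\ll\theta_i^c$ for a fixed $c\in(0,1]$, and the bound is clear for other values of $\theta_i$. Take $q=p/c$.
\end{proof}

\subsection{Deleting a few indices}

For a matrix $B$, let $\diag B$ be its diagonal part.

\begin{lemma}\label{lem:delete}
Let $q\ge1$, let $Q$ be an orthogonal projection, and put $\omega=\sum_iQ_{ii}^q$. Let $B$ be Hermitian with $BQ=0$. Let $D$ be a diagonal projection whose diagonal entries are independently $1$ with probability $h$. Then
\begin{align*}
 \E\|QDQ-hQ\|^{2q}&\ll_q\omega,\\
 \E\|QDBDQ-h(1-h)Q(\diag B)Q\|^{2q}&\ll_q\|B\|^{2q}\omega .
\end{align*}
\end{lemma}

\begin{proof}
Let $Z$ be any diagonal matrix with independent real entries of mean zero, bounded by $1$. For a fixed matrix $Y$, apply \eqref{eqn:NCK} to $Y_i=Q\mathbf e_i\mathbf e_i^*Y$. We get
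\begin{equation}\label{eqn:QZY}
 \E\|QZY\|^{2q}\ll_q\sum_i\|\mathbf e_i^*Y\|^{2q}+\|Y\|^{2q}\omega .
\end{equation}
From now on let $Z=D-hI$. Taking $Y=Q$ proves the first estimate.

Put $B^\circ=B-\diag B$. Since $BQ=QB=0$, the matrix in the second estimate equals
\[
 Q\big(Z^2-h(1-h)I\big)(\diag B)Q+QZB^\circ ZQ.
\]
The first term is covered by \eqref{eqn:QZY}, with $Z^2-h(1-h)I$ in place of $Z$. By \eqref{eqn:decouple}, we may replace the second by $QZY$, where $Y=B^\circ Z'Q$ and $Z'$ is an independent copy of $Z$. Here $\|Y\|\le2\|B\|$. Applying \eqref{eqn:NCK} to the rows of $Y$, and then \eqref{eqn:Jensen}, gives
\[
 \E\sum_i\|\mathbf e_i^*Y\|^{2q}\ll_q\sum_i\Big(\sum_j|B_{ij}|^2Q_{jj}\Big)^q\le\|B\|^{2q}\omega .
\]
Now use \eqref{eqn:QZY} conditionally on $Z'$.
\end{proof}

\begin{lemma}\label{lem:upper}
Fix $0<\beta<1$, $z_0>1$, and $\varepsilon>0$. Then $\|M_\beta\|\le\lambda_\beta(z_0)+\varepsilon$ with probability $1-o(1)$.
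\end{lemma}

\begin{proof}
The function $\lambda_\beta$ is convex and eventually increasing. If $\lambda_\beta'(z_0)\le0$, it suffices to treat points slightly to the right of its minimum. So assume $\lambda_\beta'(z_0)>0$.

Put $m_0=m(z_0)$. Choose $z_1\in(1,z_0)$ with $\lambda_\beta'(z_1)>0$, and let $\gamma=\frac12(z_0-z_1)\lambda_\beta'(z_1)$. For $\beta\le a\le1$ we have $\lambda_a'\ge\lambda_\beta'$, so Lemma \ref{lem:support} gives
\begin{equation}\label{eqn:gap}
 b_a<\lambda_a(z_1)\le\lambda_a(z_0)-2\gamma,\qquad m_a(\lambda_a(z_0))=m_0/a .
\end{equation}

Fix a large integer $N$ and put $h=1-\beta^{1/N}$. Perform $N$ rounds, in each of which every remaining index is deleted independently with probability $h$. After $j$ rounds the matrix has the law of $M_a$ with $a=(1-h)^j$. We prove by induction on $j$ that, with probability $1-o(1)$,
\begin{equation}\label{eqn:induction}
 \|M_a\|\le\lambda_a(z_0)+Cjh^2,\qquad C=2/(\gamma m_0^2).
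\end{equation}
Since $Nh^2\le(\log\beta)^2/N$, this will prove the lemma. The case $j=0$ is clear, because $\lambda_1(z_0)=z_0>1$.

Assume \eqref{eqn:induction} for some $j<N$, and write $M=M_a$ and $\lambda=\lambda_a(z_0)$. Let $Q$ be the spectral projection of $M$ onto $[\lambda-\gamma,\infty)$. Let $B$ equal $(\lambda-M)^{-1}$ on the kernel of $Q$ and zero on its range. Then $0\le B\le\chi(M)$, where $\chi(t)=1/\max(\lambda-t,\gamma)$. By \eqref{eqn:gap}, $\sigma_a(\chi)=m_0/a$.

Let $D$ be the projection onto the indices deleted in the next round. We apply Lemma \ref{lem:deloc}, and then Lemma \ref{lem:delete} conditionally on the first $j$ rounds. With probability $1-o(1)$, uniformly for $v$ in the range of $Q$,
\begin{equation}\label{eqn:Dv}
 \|Dv\|^2=(h+o(1))\|v\|^2,\qquad
 \langle BDv,Dv\rangle\le\Big(\frac{hm_0}a+o(1)\Big)\|v\|^2 .
\end{equation}

Let $u$ be a unit vector supported on the indices that survive this round. Write $v=Qu$ and $w=u-v$, and put $\mathcal E=\langle(\lambda-M)w,w\rangle$. Then $\|w\|^2\le\mathcal E/\gamma$. Since $Du=0$, we have $\|Dv\|^2=-\langle w,Dv\rangle$. The Cauchy--Schwarz inequality on the kernel of $Q$ gives
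\[
 \|Dv\|^4\le\mathcal E\,\langle BDv,Dv\rangle .
\]
By \eqref{eqn:Dv}, $\|v\|^2\le\mathcal E\,(m_0/(ah)+o(1))$. Adding the bounds for $\|v\|^2$ and $\|w\|^2$, we find for large $k$ that
\[
 \mathcal E\ge\Big(\frac{m_0}{ah}+\frac2\gamma\Big)^{-1}\ge\frac{ah}{m_0}-Ch^2 .
\]
By \eqref{eqn:induction}, $\langle(\lambda-M)v,v\rangle\ge-Cjh^2$. As $Q$ commutes with $M$,
\[
 \langle Mu,u\rangle\le\lambda-\frac{ah}{m_0}+C(j+1)h^2=\lambda_{a(1-h)}(z_0)+C(j+1)h^2 .
\]
This completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:edge}]
Give the indices independent uniform labels in $[0,1]$. Let $\cA$ consist of the $J$ indices with the smallest labels, and define $M_a$ using the labels below $a$. If $\beta>\alpha$, then $\|\Psi_\cA\|\le\|M_\beta\|$ with probability $1-o(1)$. Lemma \ref{lem:upper}, with $\beta$ close to $\alpha$, gives the upper bound.

Now let $\alpha>0$ and $\lambda_\alpha'(z_0)=0$. Then $r(z_0)=1/(1-\alpha)>1$, so $r$ is strictly decreasing. Take $z$ slightly larger than $z_0$ and put $a=1-1/r(z)$. Then $0<a<\alpha$, and Lemma \ref{lem:support} gives $b_a=\lambda_a(z)>\lambda_\alpha(z_0)-\varepsilon/2$. The first part of Lemma \ref{lem:deloc} shows that, with probability $1-o(1)$, we have $\|\Psi_\cA\|\ge\|M_a\|\ge b_a-\varepsilon/2$.
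\end{proof}

\section{Proof of Theorem \ref{thm:QUE}}\label{sec:QUE}

We need a variational formula for the affinity.

\begin{lemma}\label{lem:dual}
For a probability measure $\nu$ on $\overline\X$, we have $\aff(\nu)^2=\inf_\varphi\nu(\varphi)\mu(1/\varphi)$, where $\varphi$ runs over positive test functions. If $\aff(\nu)>0$ and $\varphi$ attains the infimum, then $\nu$ is proportional to $\varphi^{-2}\mu$.
\end{lemma}

\begin{proof}
Let $\rho\mu$ be the absolutely continuous part of $\nu$. We have
\[
 \mu(\sqrt\rho)^2\le\mu(\rho\varphi)\mu(1/\varphi)\le\nu(\varphi)\mu(1/\varphi),
\]
and the case of equality gives the last assertion.

Let $\mathcal N$ be a $\mu$-null Borel set which carries the singular part of $\nu$ and contains the complement of $\mathcal F^\circ$. Let $\varphi_\varepsilon$ equal $\varepsilon$ on $\mathcal N$, and elsewhere equal $\rho^{-1/2}$ truncated to $[\varepsilon,1/\varepsilon]$. Both $\nu(\varphi_\varepsilon)$ and $\mu(1/\varphi_\varepsilon)$ are at most $\aff(\nu)+\varepsilon$. Finally, $\varphi_\varepsilon$ is a limit in $L^1(\mu+\nu)$ of test functions with values in $[\varepsilon,1/\varepsilon]$.
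\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:QUE}]
For a positive test function $\varphi$, put
\[
 \Lambda_\cA(\varphi)=\mu(1/\varphi)\min_{0\ne f\in V_\cA}\mu_f(\varphi).
\]
When $\alpha>0$, call $\varphi$ \emph{critical} if $\mu(1/\varphi)^2=(1-\alpha)\mu(1/\varphi^2)$. Both notions are unchanged by scaling $\varphi$, so we may write $\varphi=z_0-\psi$ with $0\le\psi\le1$ and $z_0>1$. Then
\[
 \Lambda_\cA(\varphi)=m(z_0)\big(z_0-\|\Psi_\cA\|\big),
\]
and $\varphi$ is critical exactly when $\lambda_\alpha'(z_0)=0$.

Choose countable uniformly dense subsets of the positive test functions and of the critical ones. Proposition \ref{prop:edge} and a diagonal argument give a typical $(\mathscr G_k)$ such that, for all $\cA_k\in\mathscr G_k$ and all $\varphi$ in these subsets,
\begin{equation}\label{eqn:Lambda}
 \liminf\Lambda_{\cA_k}(\varphi)\ge1-\alpha,\qquad
 \lim\Lambda_{\cA_k}(\varphi)=1-\alpha\ \text{ if $\varphi$ is critical}.
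\end{equation}
The functions $\Lambda_\cA$ are equicontinuous in the uniform norm at each positive $\varphi$. Hence \eqref{eqn:Lambda} holds for every $\varphi$.

If $\nu$ is a limit point of $\mu_{f_k}$, then $\nu(\varphi)\mu(1/\varphi)\ge1-\alpha$ for all $\varphi$. Lemma \ref{lem:dual} gives (1). When $\alpha=0$, this also gives (2).

Let $\alpha>0$, and call a measure attainable if it is a limit as in (2). The attainable measures form a closed set. Let $\rho$ be a positive test function with
\begin{equation}\label{eqn:rho}
 \mu(\rho)=1,\qquad\mu(\sqrt\rho)^2=1-\alpha .
\end{equation}
Then $\varphi=\rho^{-1/2}$ is critical. Let $f_k\in V_{\cA_k}$ minimize $\mu_f(\varphi)$, and let $\nu$ be a limit point of $\mu_{f_k}$. By \eqref{eqn:Lambda} and (1), $\nu(\varphi)\mu(1/\varphi)=1-\alpha\le\aff(\nu)^2$. Lemma \ref{lem:dual} forces $\nu=\rho\mu$. Thus $\rho\mu$ is attainable.

It remains to see that these measures are dense in $\mathcal M_\alpha$. Let $\mathcal U$ be a convex open neighborhood of some $\nu\in\mathcal M_\alpha$. By concavity of the square root, a small admixture of $\mu$ makes the squared affinity of $\nu$ strictly larger than $1-\alpha$. Approximate the absolutely continuous part of the resulting measure in $L^1$, and its singular part weakly. This gives a positive test function $\rho_1$ with $\rho_1\mu\in\mathcal U$ and $\mu(\sqrt{\rho_1})^2>1-\alpha$. A finite sum of narrow bumps plus a small constant gives another one, $\rho_0$, with $\rho_0\mu\in\mathcal U$ and $\mu(\sqrt{\rho_0})^2<1-\alpha$. Some convex combination of $\rho_0$ and $\rho_1$ satisfies \eqref{eqn:rho}. This proves (2).
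\end{proof}

\section{Proof of Theorem \ref{thm:zeros}}\label{sec:zeros}

The following proposition extends the theorem of Rudnick \cite{Rud}, which concerns the case $\nu=\mu$.

\begin{proposition}\label{prop:zeros}
Suppose that $\mu_{f_k}\to\nu$ and $\zeta_{f_k}\to\zeta$ along a sequence of weights, and that $\aff(\nu)>0$. Then there is a closed set $\mathcal C\subset\X$ such that
\[
 \nu(\X\setminus\mathcal C)=0,\qquad\mu(\mathcal C)\ge\aff(\nu)^2,\qquad\zeta\ge\mu|_{\mathcal C}.
\]
\end{proposition}

\begin{proof}
Normalize $\langle F_k,F_k\rangle=1$ and put $u_k=k^{-1}\log|F_k|$. Lift all measures to $\mathbb H$, and let $\nabla^2$ be the Euclidean Laplacian. Then $u_k-\frac12\log y$ is subharmonic, and
\[
 \nabla^2u_k=\frac\pi6(\zeta_{f_k}-\mu).
\]
The submean inequality for $|f_k|^2$ on discs of radius $1/k$ gives $|F_k|\ll k$ on compact sets. Since $\nu(\X)>0$, the $u_k$ do not tend to $-\infty$ locally uniformly.

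By the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Hor}, a subsequence converges in $L^1_{\rm loc}$ to an invariant function $u\le0$ with $u-\frac12\log y$ subharmonic. The same theorem gives $\limsup\sup_{\mathcal K}u_k\le\sup_{\mathcal K}u$ for every compact set $\mathcal K$. We also have $\nabla^2u=\frac\pi6(\zeta-\mu)$.

Let $\mathcal C=\{u=0\}$, which is closed because $u$ is upper semicontinuous. On compact subsets of its complement, $F_k\to0$ uniformly. So $\nu(\X\setminus\mathcal C)=0$, and the Cauchy--Schwarz inequality gives $\aff(\nu)^2\le\mu(\mathcal C)$.

Let $g$ be the Lebesgue density of the absolutely continuous part of $\nabla^2u$. Almost every $z\in\mathcal C$ is both a density point of $\mathcal C$ and a Lebesgue point of the measure $\nabla^2u$. For such $z$ and small $s>0$, put $v_s(w)=s^{-2}u(z+sw)$ on $|w|<1$. Then $v_s\le0$ and $v_s(0)=0$, and $v_s+C|w|^2$ is subharmonic for some $C$ independent of $s$. So the $v_s$ form a precompact family in $L^1_{\rm loc}$.

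As $s\to0$, the $v_s$ tend to zero in measure, since $z$ is a density point. Hence they tend to zero in $L^1_{\rm loc}$. On the other hand $\nabla^2v_s\to g(z)$ as distributions, so $g(z)=0$. The absolutely continuous part of $\zeta$ therefore agrees with $\mu$ on $\mathcal C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeros}]
Pass to a subsequence along which $\zeta_{f_k}\to\zeta$ and $\mu_{f_k}$ converges. Theorem \ref{thm:QUE} and Proposition \ref{prop:zeros} provide $\mathcal C$. Then $\zeta(\Omega)\ge\mu(\Omega\cap\mathcal C)\ge\mu(\Omega)-\alpha$, and the same holds for the complement of $\Omega$.
\end{proof}

\begin{remark}
The extremal forms can be described completely. Let $0<\alpha<3/\pi$ and $Y=3/(\pi\alpha)$, and let $0\ne f_k\in V_{\cA_k}$ satisfy $\ord_\infty f_k\ge J$. The maximum principle for $f_k(z)e^{-2\pi iJz}$ gives
\[
 u(z)\le\tfrac12\big(\log(y/Y)-y/Y+1\big)<0\qquad\text{for }y>Y.
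\]
So $\mathcal C$ lies in the truncated surface $\X_Y=\{y\le Y\}$, whose measure is exactly $1-\alpha$. Therefore $\zeta_{f_k}\to\alpha\delta_\infty+\mu|_{\X_Y}$. Equality in the Cauchy--Schwarz inequality also gives $\mu_{f_k}\to(1-\alpha)^{-1}\mu|_{\X_Y}$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:weights}]
Let $\psi_1,\psi_2,\dots$ be uniformly dense among the test functions, and let $K$ run over powers of $2$. Choose $n(K)\to\infty$ so slowly that the sums in Theorem \ref{thm:decor} for $\psi_1,\dots,\psi_{n(K)}$ add up to at most $1$. Discard $k\in[K,2K)$ if some $T_{\psi_n}-\mu(\psi_n)I$ with $n\le n(K)$ has an entry of absolute value exceeding $K^{-\varepsilon/p}$. This removes at most $K^\varepsilon$ weights.

For the remaining weights, a combination $f$ of $J$ eigenforms satisfies $|\mu_f(\psi_n)-\mu(\psi_n)|\le JK^{-\varepsilon/p}$ for $n\le n(K)$. If $J=o(k^{\varepsilon/p})$, every limit point of $\mu_f$ agrees with $\mu$ on $\mathcal F^\circ$, and so equals $\mu$. Proposition \ref{prop:zeros} then gives $\zeta_f\to\mu$.
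\end{proof}

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

We truncate the Hecke expansion of a Poincar\'e series whose index has many prime factors. Let $\lambda_f(n)$ be the normalized Hecke eigenvalues of $f\in H_k$, and put
\[
 \omega_f=\frac{2\pi^2}{(k-1)L(1,\sym^2f)}\gg\frac1{k(\log k)^3}.
\]
For large $k$ and $1\le l\le k$, the Petersson formula gives $\sum_f\omega_f\lambda_f(l)=\delta_{l,1}+O(e^{-k})$; see \cite[Lemma 2.1]{RSo}.

Let $n$ be the product of the first $r$ primes, with $r$ maximal subject to $n\le k^{1/10}$. Then $r\asymp\log k/\log\log k$. Consider a polynomial in the variables $\lambda_f(\ell)$, for primes $\ell\mid n$, of degree at most $6$ in each variable and with coefficients $k^{O(1)}$. By the Hecke relations, its $\omega_f$-weighted sum is, up to $o(1)$, its mean for independent Sato--Tate variables. Such a variable has second, fourth, and sixth moments $1$, $2$, and $5$.

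Put $Y_f=\sum_{\ell\mid n}(\lambda_f(\ell)^2-1)$ and $\cA=\{f\in H_k:\ Y_f\ge r/2\}$. We find that
\[
 \sum_f\omega_f\lambda_f(n)^2=1+o(1),\qquad\sum_f\omega_f\lambda_f(n)^2(Y_f-r)^2=r+o(1).
\]
By Chebyshev's inequality,
\begin{equation}\label{eqn:Sigma}
 \Sigma:=\sum_{f\in\cA}\omega_f\lambda_f(n)^2=1+o(1).
\end{equation}

Next put $W_f=\prod_{\ell\mid n}\big(1+\frac1{20}(\lambda_f(\ell)^2-1)\big)>0$, so that $\sum_f\omega_fW_f=1+o(1)$. Deligne's bound and the inequality $\log(1+x)\ge x-x^2$ for $|x|\le1/2$ give
\[
 \log W_f\ge\frac{Y_f}{20}-\frac{9r}{400}\ge\frac r{400}\qquad\text{for }f\in\cA.
\]
Hence $|\cA|\ll k(\log k)^3e^{-r/400}$, which is at most $k^{1-c/\log\log k}$ for a suitable $c>0$ and large $k$.

Finally let $f_k=\sum_{f\in\cA}\sqrt{\omega_f}\,\lambda_f(n)f$, so that $\langle F_k,F_k\rangle=\Sigma$. The $n$-th Fourier coefficient of $f\in H_k$ is
\[
 \sqrt{\omega_f}\,\lambda_f(n)\Big(\frac\pi3\cdot\frac{(4\pi n)^{k-1}}{\Gamma(k-1)}\Big)^{1/2}.
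\]
Apply Parseval's identity in the region $y\ge\sqrt k$, and keep only the $n$-th term. This gives
\[
 \mu_{f_k}\big(\{y\ge\sqrt k\}\big)\ge\frac{\Sigma}{\Gamma(k-1)}\int_{4\pi n\sqrt k}^\infty t^{k-2}e^{-t}\,\dd t .
\]
The right side tends to $1$ by \eqref{eqn:Sigma}, because $n\sqrt k=o(k)$. Thus $\mu_{f_k}\to\delta_\infty$. \qed

\end{document}
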